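# On the decomposition of a morphism of affine schemes into regular epimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A morphism of affine schemes reaches its image through a transfinite sequence of quotients by kernel pairs, and the length of this sequence is its decomposition number. Grothendieck showed that this number is finite for a finite morphism of noetherian schemes. We prove that the decomposition numbers of morphisms of finite type between noetherian affine schemes are exactly the ordinals below $\omega^2$. The image is again of finite type, although the intermediate quotients need not be noetherian. Over a field, we describe the image geometrically and obtain a sharp bound in terms of the divisors that the morphism misses. The lower bounds come from an exact formula for complements of line arrangements, which also shows that no bound exists for morphisms essentially of finite type.

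## 1. Introduction

For groups and for rings, dividing the domain of a homomorphism by its kernel produces the image. In a general category, the quotient by the kernel pair may fall short of the image, and the construction has to be repeated, possibly transfinitely. The number of repetitions needed for a morphism $f$ is its *decomposition number* $\delta(f)$.

For categories of algebras, this number is under control. Gabriel and Ulmer [GU71, 6.6] proved that $\delta(f)\le\kappa$ in a locally $\kappa$-presentable category. Kawase and Nasu [KN26] took up the problem of computing it. They extract bounds from a presentation of the category by a theory and find, for instance, the maximum $n+1$ for strict $n$-categories. These methods do not apply to categories of spaces that are opposite to categories of algebras. This paper treats the basic such category, the category $\mathbf{Aff}$ of affine schemes.

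The difficulty is visible in the morphism
$$f\colon\mathbb A^2\to\mathbb A^2,\qquad (u,v)\mapsto(u,uv).$$
Its kernel pair only asks that the line $u=0$ be contracted, so the first quotient is the spectrum of the non-noetherian ring $k+u\,k[u,v]$. The successive quotients give a strictly decreasing chain
$$k[u,v]\ \supsetneq\ k+u\,k[u,v]\ \supsetneq\ \cdots$$
with intersection $k[u,uv]$, and $\delta(f)=\omega$ (Example 2.7). The process thus leaves noetherian schemes at its first step, and noetherian induction cannot be applied to it directly.

Transfinite decompositions in abstract categories were studied in [Kel69, MS82, Bör91]. On the side of rings, one step of the process is Isbell's *dominion* [Isb66]; see [Sto68] for commutative rings. The closest earlier result is Grothendieck's theorem that a finite epimorphism of noetherian schemes is a finite composite of effective epimorphisms [Gro60]. Proofs are given in [RRZ18, Proposition 2.3.2], where the length serves to define the complexity of a groupoid, and in [GR, Proposition 9.8.9]. We know of no earlier determination of the possible lengths for general morphisms of finite type.

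Our main result, Theorem 5.6, settles this case. The following table places it among the other bounds proved here.

| Morphisms of noetherian affine schemes | Decomposition numbers |
|---|---|
| finite | below $\omega$ (Grothendieck) |
| between schemes of finite type over a field, with $r$ missed divisors | below $\omega\cdot(r+1)$, and this is sharp |
| of finite type | exactly the ordinals below $\omega^2$ |
| essentially of finite type | unbounded |

Missed divisors are counted after normalization (Definition 4.7). Every ordinal below $\omega^2$ already occurs for a birational morphism of surfaces, over any field. We also prove that the image of a morphism of finite type is of finite type (Theorem 3.8). Over a field, we describe this image and characterize the strong epimorphisms (Theorem 4.3).

The upper bound comes from following poles. After the first quotient, the remaining functions are rational functions on finitely many closed subschemes of the target. If the current quotient reaches even one point of a divisor along which they have poles, then those poles eventually disappear. In the example above, the origin plays this role for the divisor $u=0$. We prove this principle with valuation rings, which requires no finiteness of the intermediate rings. The use of completions to study epimorphisms out of noetherian rings goes back to Ferrand [Fer68].

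The lower bound exploits a chain reaction. On a non-normal target, a divisor that has just been regained may be glued to a point of another missing divisor. Concretely, glue the lines $x=0$ and $x=1$ of the plane, and map to this surface the complement of a set of other lines. Each removed line joins a height $a$ over $x=0$ to a height $b$ over $x=1$, so these lines are the edges of a directed graph. Every block of $\omega$ quotients deletes exactly the edges that leave a source or enter a sink.

**Organization of the paper.** Section 2 translates decomposition numbers into ring theory. Section 3 proves the upper bound over an arbitrary noetherian ring. Section 4 describes the image and sharpens the bound over a field. Section 5 computes the examples. The standard results we use are stated in Appendix A.

**Conventions and notations.** Rings are commutative and unital. Monomorphisms, regular and strong epimorphisms, and images are taken in $\mathbf{Aff}$. If $J$ is an ideal of an $A$-algebra, then $A+J$ denotes the sum of $J$ and the image of $A$. For subrings $R,S$ of a ring, $RS$ is the subring they generate. The ordinal $\omega\cdot\rho$ consists of $\rho$ copies of $\omega$. A *surface* is an integral affine scheme of dimension two and of finite type over a field.

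## 2. The dominion tower

### 2.1. The canonical decomposition

**Definition 2.1** (Decomposition number). A *regular decomposition of length $\alpha$* of $f\colon Y\to X$ is a chain $(Y_\beta)_{\beta\le\alpha}$ over $X$ with the following properties: $Y_0=Y$, each $Y_\beta\to Y_{\beta+1}$ is a regular epimorphism, the terms at limit ordinals are colimits, and $Y_\alpha\to X$ is a monomorphism. The least such $\alpha$ is denoted by $\delta(f)$.

**Definition 2.2** (The dominion tower). The *dominion* of an $A$-algebra $B$ is the subalgebra
$$D_A(B)=\{b\in B\mid b\otimes1=1\otimes b\ \text{ in } B\otimes_AB\}.$$
Put $D^0_A(B)=B$ and $D_A^{\alpha+1}(B)=D_A(D^\alpha_A(B))$, and take intersections at limit ordinals. The eventual value is denoted by $D_A^\infty(B)$. We call $B$ *epic* if $A\to B$ is an epimorphism of rings, or equivalently if $D_A(B)=B$.

Two homomorphisms out of $B$ that agree on $A$ also agree on $D_A(B)$. The next statement is an instance of the comparison of minimum and canonical decompositions in [KN26, §2.2].

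**Proposition 2.3.** For $f\colon\operatorname{Spec}B\to\operatorname{Spec}A$, the number $\delta(f)$ is the least $\alpha$ with $D^\alpha_A(B)=D^\infty_A(B)$. The ring $D^\infty_A(B)$ is the largest epic subalgebra of $B$, and its spectrum is the image of $f$.

*Proof.* The dominion is an equalizer, so the tower gives a regular decomposition. Since $D_A$ is monotone, an epic subalgebra lies in every term of the tower.

Any regular decomposition of length $\alpha$ is a descending chain of subalgebras $C_\beta$, in which $C_{\beta+1}$ is the equalizer of two homomorphisms out of $C_\beta$ that agree on $A$. By induction, $D_A^\beta(B)\subseteq C_\beta$. As $C_\alpha$ is epic, we get $D^\alpha_A(B)\subseteq C_\alpha\subseteq D^\infty_A(B)$.

Finally, a transfinite composite of regular epimorphisms is a strong epimorphism. ∎

**Lemma 2.4.** Let $B$ be an $A$-algebra.

1. Let $A\to A_1$ be a homomorphism and $B_1$ an $A_1$-algebra. Every $A$-algebra homomorphism $B\to B_1$ sends $D_A^\alpha(B)$ into $D^\alpha_{A_1}(B_1)$.
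2. If $R$ is flat over $A$, then $D^n_A(B)\otimes_AR=D^n_R(B\otimes_AR)$ for $n<\omega$.
3. If $A_1$ is an $A$-subalgebra of $D_A^\alpha(B)$, then $D^\beta_{A_1}(B)=D^\beta_A(B)$ for $\beta\le\alpha$.
4. Let $a\in A$ and $u,v\in B$. If $au$ and $av$ lie in the image of $A$, then $auv\in D_A(B)$.

*Proof.* The first statement follows by induction, and the second because flat base change preserves kernels. For the third, let $\beta<\alpha$ and $C=D^\beta_A(B)$. Then $A_1\subseteq D_A(C)$, so $C\otimes_AC=C\otimes_{A_1}C$. The last statement is the shortest of Isbell's zigzags:
$$auv\otimes1=u\otimes av=au\otimes v=1\otimes auv.\qquad∎$$

The third statement has the following immediate consequence.

**Corollary 2.5** (Truncation). If $\alpha\le\delta(\operatorname{Spec}B\to\operatorname{Spec}A)$, then $\operatorname{Spec}B\to\operatorname{Spec}D^\alpha_A(B)$ is a strong epimorphism with decomposition number $\alpha$.

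### 2.2. Contraction along an ideal

**Lemma 2.6** (Contraction). Let $B$ be an $A$-algebra and $n<\omega$.

1. Suppose that $B=A+J$ for an ideal $J$, and let $I\subseteq A$ be the preimage of $J$. Then $D^n_A(B)\subseteq A+I^nB$. In particular, if $J$ is nilpotent, the tower reaches the image of $A$ in finitely many steps.
2. For every maximal ideal $\mathfrak m$ of $A$, we have $D_A^n(B)\subseteq A+\mathfrak m^nB$.

*Proof.* (1) The projection $B\to B/IB$ and the composite $B\to B/J\cong A/I\to B/IB$ agree on $A$. Hence $D_A(B)\subseteq A+IB$. Every subalgebra of $B$ satisfies the hypothesis with the same $I$. Thus $D^{n+1}_A(B)\subseteq A+I\,D^n_A(B)$, and induction applies.

(2) The dominion of an algebra over a field is the image of the field. Applied to $B/\mathfrak mB$, this gives $D_A(B)\subseteq A+\mathfrak mB$, and we iterate as before. ∎

**Example 2.7.** Let $A=k[u,uv]$ and $B=k[u,v]$. By Lemma 2.4(4) with $a=u$ and induction,
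$$(uv)^{2^n}/u\ \in\ D_A^n(B)\setminus A .$$
On the other hand, $A$ is a graded subring of $B$. Lemma 2.6(2) with $\mathfrak m=(u,uv)$ therefore gives $D_A^\omega(B)=A$. The decomposition number is $\omega$.

To pass to limit stages, we use the linear compactness of complete local rings.

**Lemma 2.8.** Let $R$ be a complete noetherian local ring, and let $J_0\supseteq J_1\supseteq\cdots$ be ideals of an $R$-algebra. Then $\bigcap_n(R+J_n)=R+\bigcap_nJ_n$.

*Proof.* Let $I_n\subseteq R$ be the preimage of $J_n$, and put $I=\bigcap I_n$. Suppose that $b-a_n\in J_n$ with $a_n\in R$. Then $a_m-a_n\in I_n$ for $m\ge n$. By Fact A.1(1), the sequence $(a_n)$ converges in $R/I$, say to the class of $a$. Ideals are closed, so $a-a_n\in I_n$ for all $n$. Hence $b-a\in\bigcap J_n$. ∎

## 3. An upper bound via valuation rings

### 3.1. Integral extensions

We first extend Grothendieck's theorem to integral extensions. The first paragraph of the proof is the known argument for the finite case.

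**Proposition 3.1.** Let $C\subseteq B$ be an integral extension, where $C$ is noetherian and $B$ is contained in a finitely generated $C$-algebra $T$. Then $D_C^\omega(B)=C$. If $C$ is a Nagata ring, then $D^n_C(B)=C$ for some $n<\omega$.

*Proof.* Suppose first that $B$ is finite over $C$. The supports of the modules $M_n=D^n_C(B)/C$ decrease, so they are constant from some $n_0$ on. Suppose that this support has a generic point $\mathfrak p$. Then $(M_{n_0})_{\mathfrak p}$ has finite length. Lemmas 2.4(2) and 2.6(2) give $(M_{n_0+j})_{\mathfrak p}\subseteq\mathfrak p^j(M_{n_0})_{\mathfrak p}=0$ for large $j$, a contradiction.

Suppose next that $C$ is Nagata. For each minimal prime $\mathfrak P$ of $T$, the image of $B$ in $T/\mathfrak P$ is integral over the image of $C$ and lies in a finitely generated extension of its fraction field. It is therefore a finite $C$-module. Hence $B/N$ is finite over $C$, where $N$ is the nilradical of $B$. Choose a finite $C$-subalgebra $C_1$ with $B=C_1+N$. Since $T$ is noetherian, $N$ is nilpotent. By Lemma 2.6(1), $D^e_C(B)\subseteq D^e_{C_1}(B)=C_1$ for some $e<\omega$, and the finite case applies.

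In general, let $R$ be the completion of $C$ at a maximal ideal. It is a Nagata ring, so $D^n_C(B)\otimes_CR=R$ for some $n$. Thus $(D^\omega_C(B)/C)\otimes_CR=0$ for every such $R$, and $D^\omega_C(B)=C$. ∎

### 3.2. The tower near a point

Intersections do not commute with flat base change. We therefore work with a notion slightly more flexible than the tower.

**Definition 3.2** (Dominion chains). A *dominion chain* over $A$ is a descending family $(B_\alpha)_{\alpha<\omega^2}$ of subalgebras of an $A$-algebra such that $B_{\alpha+1}\subseteq D_A(B_\alpha)$. A statement holds *eventually* if it holds for all sufficiently large $\alpha<\omega^2$.

In a dominion chain we have $B_{\alpha+\beta}\subseteq D_A^\beta(B_\alpha)$. By Lemma 2.4, homomorphic images and flat base changes of dominion chains are dominion chains.

**Lemma 3.3.** Let $R$ be a complete noetherian local ring of dimension at most $d$, and let $R\to V$ be a local homomorphism to a valuation ring. Then $D_R^{\omega\cdot d+1}(V)$ is the image of $R$.

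*Proof.* We may assume $R\subseteq V$, and we use induction on $d$. If $R$ is a field, then $D_R(V)=R$. Otherwise, the contractions to $R$ of the primes of $V$ form a finite chain. Let $\mathfrak p=\mathfrak P\cap R$ be its least nonzero member.

Put $C=D_R^{\omega\cdot(d-1)+1}(V)$. The induction hypothesis for $R/\mathfrak p\to V/\mathfrak P$ gives $C=R+(\mathfrak P\cap C)$. Choose $a\in\mathfrak p$ with $\mathfrak pV=aV$. Lemma 2.6(1) gives $D^n_R(C)\subseteq R+a^nV$, and Lemma 2.8 gives
$$D^\omega_R(C)\subseteq R+\mathfrak P_0,\qquad \mathfrak P_0=\bigcap_na^nV .$$
The ideal $\mathfrak P_0$ is a prime of $V$ contained in $\mathfrak P$, and it does not contain $a$. By the choice of $\mathfrak p$, we have $\mathfrak P_0\cap R=0$. One more application of Lemma 2.6(1), now with $I=0$, gives $D^{\omega+1}_R(C)=R$. ∎

**Proposition 3.4.** Let $A$ be a noetherian domain with fraction field $K$ and integral closure $A'$, and let $(B_\alpha)$ be a dominion chain in $K$. Let $\mathfrak p'$ be a prime of $A'$. If a prime of $A'B_{\alpha_0}$ lies over $\mathfrak p'$ for some $\alpha_0$, then eventually $B_\alpha\subseteq A'_{\mathfrak p'}$.

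*Proof.* Let $\mathfrak p=\mathfrak p'\cap A$, and let $(R,\mathfrak m)$ be the completion of $A_{\mathfrak p}$. The rings $C_\alpha=B_\alpha\otimes_AR$ form a dominion chain in $K\otimes_AR$. The latter is a localization of $R$, so it has finitely many minimal primes $\mathfrak q_i$. Write $C^i_\alpha$ for the image of $C_\alpha$ modulo $\mathfrak q_i$.

Let $N$ be the set of those $i$ for which $\mathfrak mC^i_\alpha\ne C^i_\alpha$ for some $\alpha$. For such $i$ and $\alpha$, the domain $C^i_\alpha$ lies in a valuation ring $V$ such that $R\to V$ is local. By Lemma 3.3, there is $\beta\in[\alpha_0,\omega^2)$ such that $C^i_\beta$ is the image of $R$ for all $i\in N$. For each $i\notin N$, choose $x_i\in\mathfrak mC_\beta$ with $x_i\equiv1\pmod{\mathfrak q_i}$.

Let $S\subseteq B_\beta$ be a finitely generated $A$-subalgebra, large enough that all $x_i$ lie in $\mathfrak m(S\otimes_AR)$. The ring $B_\beta$ is the union of such subalgebras, so it suffices to prove $S\subseteq A'_{\mathfrak p'}$.

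**Claim.** The fibre $S\otimes_A\kappa(\mathfrak p)$ is finite over $\kappa(\mathfrak p)$.

∵ Let $c\in S\otimes_AR$. For $i\in N$, choose $r_i\in R$ with $c\equiv r_i\pmod{\mathfrak q_i}$. The element
$$\prod_{i\notin N}(1-x_i)\prod_{i\in N}(c-r_i)$$
lies in every $\mathfrak q_i$, so it is nilpotent. Reducing modulo $\mathfrak m(S\otimes_AR)$ shows that the class of $c$ is integral over $\kappa(\mathfrak p)$. The fibre is thus integral and finitely generated. ◊

By the claim, the finitely generated $A'_{\mathfrak p'}$-algebra $A'_{\mathfrak p'}S\subseteq K$ has finite closed fibre. This fibre is nonempty because $S\subseteq B_{\alpha_0}$. Zariski's main theorem (Fact A.2(3)) gives $A'_{\mathfrak p'}S=A'_{\mathfrak p'}$. ∎

### 3.3. The disappearance of poles

**Definition 3.5** (Poles). Let $A'$ be a Krull domain and $C$ an $A'$-subalgebra of its fraction field. A *pole* of $C$ is a height one prime $\mathfrak q$ of $A'$ with $C\not\subseteq A'_{\mathfrak q}$. We say that $C$ *avoids its poles* if no prime of $C$ lies over a prime of $A'$ that contains a pole.

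The next proof is the usual argument for ideal transforms.

**Lemma 3.6.** Suppose that the set $Z$ of poles of $C$ is finite and that $C$ avoids its poles. Then $C$ is the intersection of the rings $A'_{\mathfrak q}$ over the height one primes $\mathfrak q\notin Z$, and it is finitely generated over $A'$. Its spectrum is the open complement of $\bigcup_{\mathfrak q\in Z}V(\mathfrak q)$ in $\operatorname{Spec}A'$.

*Proof.* Let $\mathfrak a=\bigcap_{\mathfrak q\in Z}\mathfrak q$. By hypothesis $\mathfrak aC=C$, say $1=\sum_ja_jc_j$ with $a_j\in\mathfrak a$ and $c_j\in C$. If $c$ lies in the stated intersection, then $\mathfrak a^nc\subseteq A'$ for large $n$. Hence $c=c\,(\sum a_jc_j)^n$ lies in the $A'$-algebra generated by the $c_j$. This proves the first two assertions. The last follows from $\mathfrak aC=C$ and the equalities $C[1/a]=A'[1/a]$ for $a\in\mathfrak a$. ∎

**Notation 3.7.** Let $T$ be a finitely generated algebra over a noetherian ring $A$, with minimal primes $\mathfrak P_i$. For an $A$-subalgebra $S\subseteq T$, let $S^i$ be its image in $T/\mathfrak P_i$. Let $A_i$ be the image of $A$ in $T/\mathfrak P_i$, with fraction field $K_i$ and integral closure $A_i'$. By Fact A.2(1), $A_i'$ is a Krull domain.

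By Fact A.2(2), there is a nonzero $s_i\in A_i$ such that $(T/\mathfrak P_i)[1/s_i]$ is faithfully flat over $A_i[1/s_i]$. Hence $D_A(T)^i\subseteq A_i[1/s_i]$. For $S\subseteq D_A(T)$, the ring $A_i'S^i$ therefore lies in $K_i$ and has finitely many poles. We write $Z(S)$ for the disjoint union over $i$ of these finite sets.

We will also use the following observation. If $S_1\subseteq S_2\subseteq T$ and each $S_2^i$ is integral over $S_1^i$, then $S_2$ is integral over $S_1$. Indeed, a product of lifts of the monic equations takes a nilpotent value.

**Theorem 3.8** (Upper bound theorem). Let $T$ be a finitely generated algebra over a noetherian ring $A$. Every dominion chain in $T$ is eventually constant, and its eventual value is finitely generated over $A$.

In particular, for every subalgebra $B\subseteq T$, the morphism $f\colon\operatorname{Spec}B\to\operatorname{Spec}A$ satisfies $\delta(f)<\omega^2$, and its image is of finite type over $A$.

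*Proof.* Let $(B_\alpha)$ be the chain. The finite sets $Z(B_\alpha)$, for $\alpha\ge1$, decrease. Choose $\gamma\in[1,\omega^2)$ such that they are constant for $\alpha\ge\gamma$.

For $\alpha\ge\gamma$, each $A_i'B_\alpha^i$ avoids its poles. Otherwise one of its primes would lie over a prime $\mathfrak p'$ containing a pole $\mathfrak q$. Proposition 3.4 would then give $B_\beta^i\subseteq(A_i')_{\mathfrak p'}\subseteq(A'_i)_{\mathfrak q}$ eventually, contrary to the choice of $\gamma$. By Lemma 3.6, the ring $A_i'B^i_\alpha$ is independent of $\alpha\ge\gamma$ and finitely generated over $A_i'$.

Now fix $\alpha\ge\gamma+\omega$. Choose a finitely generated $A$-subalgebra $C\subseteq B_\alpha$ with
$$A_i'C^i=A_i'B^i_\alpha=A_i'B^i_\gamma\quad\text{for all }i.$$
Then each $B_\gamma^i$ is integral over $C^i$, so $B_\gamma$ is integral over $C$. Proposition 3.1 yields
$$B_{\gamma+\omega}\subseteq D_A^\omega(B_\gamma)\subseteq D^\omega_C(B_\gamma)=C\subseteq B_\alpha\subseteq B_{\gamma+\omega}.$$
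Thus $B_\alpha=B_{\gamma+\omega}=C$. The last assertion follows from Proposition 2.3. ∎

**Remark 3.9.** It follows that the category of affine schemes of finite type over a noetherian ring has (strong epi, mono)-factorizations.

The theorem also extends to an affine morphism $f\colon Y\to X$ of finite type with $X$ any noetherian scheme, working in the category of schemes affine over $X$. The canonical decomposition is then a chain of quasi-coherent subalgebras of $f_*\mathcal O_Y$. Its sections over each affine open form a dominion chain, and finitely many affine opens cover $X$.

## 4. The image and the decomposition number over a field

### 4.1. A geometric description of the image

**Lemma 4.1.** Let $C$ be a finitely generated algebra over a noetherian ring $A$. Put $U=\operatorname{Spec}C$ and $X=\operatorname{Spec}A$. The following are equivalent:

1. The first projection $U\times_XU\to U$ is finite.
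2. $C$ is integral over $D_A(C)$.
3. $C$ is integral over $D^\infty_A(C)$.

*Proof.* The implication (3)⇒(2) is trivial. The implication (2)⇒(1) follows from $C\otimes_AC=C\otimes_{D_A(C)}C$.

Assume (1). Then $U\to X$ is quasi-finite. For an $X$-scheme $X'$, call a subset of $U_{X'}=U\times_XX'$ *saturated* if it is a union of fibres over $X'$.

**Claim 1.** There are an affine étale $X$-scheme $X'$ and a saturated open and closed subscheme $F\subseteq U_{X'}$ such that $F\to X'$ is finite and $F\to U$ is surjective.

∵ Let $x\in X$. Fact A.3(1) gives an étale neighbourhood $(X',x')$ and a decomposition $U_{X'}=F\sqcup G$, where $F$ is finite over $X'$ and $G$ has no point over $x'$. By (1), the scheme $F\times_{X'}G$ is finite over $F$, hence over $X'$. Its image is closed and misses $x'$. After shrinking $X'$ it is empty, which means that $F$ is saturated.

The image of $F$ in $U$ is open and contains the fibre over $x$. A finite disjoint union of such neighbourhoods therefore works. ◊

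Let $H\subseteq X'$ be the scheme-theoretic image of $F$.

**Claim 2.** Both projections $H\times_XH\to H$ are étale.

∵ Put $X''=X'\times_XX'$, and let $F_1,F_2\subseteq U_{X''}$ be the two pullbacks of $F$. By flat base change, their scheme-theoretic images are $H\times_XX'$ and $X'\times_XH$. The finite $X''$-schemes $F_1\cap F_2$, $F_1\setminus F_2$ and $F_2\setminus F_1$ are saturated, so their closed images are pairwise disjoint. Hence $H\times_XH$ is the scheme-theoretic image of $F_1\cap F_2$, and it is open in both $H\times_XX'$ and $X'\times_XH$. ◊

By Fact A.3(2), the quotient $I$ of $H$ by $H\times_XH$ is an algebraic space. The map $I\to X$ is a monomorphism of finite type. Since $F$ is saturated, $U\times_XH=F$. As $F\to U$ is an étale cover, $U\to X$ factors through $I$.

The base change of $U\to I$ along the étale cover $H\to I$ is $F\to H$. Thus $U\to I$ is finite and surjective, and $I$ is affine by Fact A.3(3). The image of $\mathcal O(I)$ in $C$ is an epic subalgebra over which $C$ is finite. This proves (3). ∎

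**Notation 4.2.** For the rest of this section, let $f\colon Y=\operatorname{Spec}B\to X=\operatorname{Spec}A$ be a morphism of affine schemes of finite type over a field. They need not be reduced or irreducible. We use Notation 3.7 with $T=B$ and put
$$E=D^\infty_A(B),\qquad W=\coprod_i\operatorname{Spec}A_i' .$$
Thus $W$ is the disjoint union of the normalized closures of the images of the components of $Y$. It is finite over $X$. If $\tilde Y$ is the normalization of $Y_{\mathrm{red}}$, then $f$ lifts to a morphism $\tilde f\colon\tilde Y\to W$ that is dominant on each component.

An affine open $U\subseteq W$ is called *admissible* if the projection $U\times_XU\to U$ is finite.

**Theorem 4.3** (Description of the image). There is a smallest admissible open $U_f$ containing $\tilde f(\tilde Y)$. It is given by
$$U_f=\coprod_i\operatorname{Spec}A_i'E^i ,$$
so it is finite and surjective over the image of $f$. The morphism $f$ is a strong epimorphism if and only if $A\to B$ is injective and $U_f=W$.

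*Proof.* Define $U_f$ by the displayed formula. The constant family $E^i$ is a dominion chain, so Proposition 3.4 shows that $A_i'E^i$ avoids its poles. By Lemma 3.6, $U_f$ is an affine open of $W$. It contains $\tilde f(\tilde Y)$ because $\mathcal O(U_f)\subseteq\mathcal O(\tilde Y)$. It is admissible by Lemma 4.1, since $\mathcal O(U_f)$ is finite over the image of the epic algebra $E$.

Let $U$ be another admissible open containing $\tilde f(\tilde Y)$. Then $\mathcal O(U)\subseteq\mathcal O(\tilde Y)$. Put $E_1=D_A^\infty(\mathcal O(U))$. This algebra is finitely generated by Theorem 3.8, and $\mathcal O(U)$ is integral over it by Lemma 4.1. By Proposition 3.1,
$$E_1\subseteq D^\omega_{B_{\mathrm{red}}}(\mathcal O(\tilde Y))=B_{\mathrm{red}}.$$

Choose a finitely generated subalgebra $C\subseteq B$ that maps onto $E_1$. The map $C\otimes_AC\to E_1\otimes_AE_1=E_1$ has nilpotent kernel, so $C\otimes_AC$ is finite over $C$. By Lemma 4.1, $C$ is integral over $D^\infty_A(C)\subseteq E$. Consequently $\mathcal O(U)$ is integral over the image of $E$ in $\mathcal O(\tilde Y)$. Since the rings $A_i'E^i$ are integrally closed in $K_i$, we get $\mathcal O(U)\subseteq\mathcal O(U_f)$. Hence $U_f\subseteq U$.

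If $U_f=W$, then $E$ is integral over the image of $A$, and so equals it by Proposition 3.1. The converse is immediate from the formula. Finally, $f$ is a strong epimorphism exactly when $A\to E$ is an isomorphism. ∎

**Example 4.4.** Let $X$ and $Y$ be integral, $X$ normal, and $f$ dominant. Then $W=X$ and every affine open is admissible. The image of $f$ is the smallest affine open subscheme containing $f(Y)$.

### 4.2. A bound by the number of missed divisors

In equal characteristic, Lemma 3.3 holds with $\omega$ in place of $\omega\cdot d+1$. To make the induction work, we allow nilpotents.

**Lemma 4.5.** Let $R$ be a complete noetherian local ring containing a field. Let $C$ be an $R$-algebra in which every zero divisor is nilpotent. Suppose that $V=C_{\mathrm{red}}$ is a valuation ring and that $R\to V$ is local. Then $D_R^\omega(C)$ is the image of $R$.

*Proof.* We may assume $R\subseteq C$, and we use induction on $\dim R$. The nilradical $\mathfrak p$ of $R$ is prime. Both $C$ and the artinian local ring $Q=R_{\mathfrak p}$ embed in the localization of $C$ at its nilradical. Lemma 2.6(2), applied over $Q$, gives $D^n_R(C)\subseteq C\cap Q$ for large $n$.

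This settles the case $\dim R=0$. In general, it allows us to replace $V$ by $V\cap\kappa(\mathfrak p)$ and $C$ by the preimage of this ring in $Q$. We make these replacements.

**Claim.** There is a subring $C'$ with $R\subseteq C'\subseteq C$ that maps onto $V$ and is a finite free $V$-algebra through a section of $C'\to V$.

∵ By Fact A.1(3), $R/\mathfrak p$ is finite and generically separable over a subring $R_0=k_0[[t_1,\dots,t_d]]$. The field $k_0$ is formally smooth over its prime field, so it lifts to $R$. Lifting the $t_j$ as well, we embed $R_0$ in $R$. Since $\mathfrak p$ is nilpotent, $R$ is a finite $R_0$-module, say with generators $a_1,\dots,a_m$.

The fraction field of $R_0$ lies in $Q$, and $\kappa(\mathfrak p)$ is finite separable over it. Hence $Q\to\kappa(\mathfrak p)$ has an $R_0$-algebra section $\sigma$. The elements $\nu_j=a_j-\sigma(\bar a_j)$ are nilpotent, and
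$$C'=\sigma(V)[\nu_1,\dots,\nu_m]$$
contains $R$. It is finite and torsion-free over $V$, hence free. ◊

We have $C=C'+\mathfrak pQ$ with $\mathfrak pQ$ nilpotent. By Lemma 2.6(1), $D^n_R(C)\subseteq C'$ for large $n$. It remains to prove $D^\omega_R(C')=R$.

As in the proof of Lemma 3.3, there is a nonzero nonunit $a\in R/\mathfrak p$ such that $\bigcap a^nV$ meets $R/\mathfrak p$ in zero. Since $V\subseteq\kappa(\mathfrak p)$, this intersection is itself zero. Put $\mathfrak P=\sqrt{aV}$ and $J_n=a^nV_{\mathfrak P}$ for $n\ge1$. These are $\mathfrak P$-primary ideals of $V$. As $J_{n+1}\subseteq a^nV$, their intersection is zero.

The ring $C'/J_nC'$ is free over $V/J_n$, and its reduction is $V/\mathfrak P$. Each of its non-nilpotent elements is the sum of a nilpotent element and the class of an element of $V\setminus\mathfrak P$, and is therefore not a zero divisor. The image of $R$ in this ring has smaller dimension than $R$, because $a\in\mathfrak P$. The induction hypothesis gives
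$$D^\omega_R(C')\subseteq R+J_nC'\quad\text{for all }n.$$
By freeness, $\bigcap J_nC'=0$. Lemma 2.8 completes the proof. ∎

**Corollary 4.6.** Let $A'$ be a normal domain of finite type over a field, with fraction field $K$. Let $C\subseteq K$ be an $A'$-subalgebra with a prime over $\mathfrak p'\in\operatorname{Spec}A'$. Then $D^\omega_{A'}(C)\subseteq A'_{\mathfrak p'}$.

*Proof.* The completion $R$ of $A'_{\mathfrak p'}$ is a domain by Fact A.1(4). The ring $C\otimes_{A'}R$ embeds in its fraction field and has nonzero closed fibre. It therefore lies in a valuation ring dominating $R$. Lemma 4.5 gives $D^\omega_{A'}(C)\subseteq R\cap K$, and this intersection is $A'_{\mathfrak p'}$ by faithful flatness. ∎

**Definition 4.7** (Missed divisors). Let $r(f)$ be the number of codimension one points of $U_f$ that are not in the image of $\tilde f$. It is finite because that image contains a dense open subset of $W$.

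**Theorem 4.8** (Upper bound by missed divisors). Every morphism $f$ of affine schemes of finite type over a field satisfies
$$\delta(f)<\omega\cdot(r(f)+1).$$

*Proof.* Write $r=r(f)$ and $B_\alpha=D^\alpha_A(B)$, and put $Z_\alpha=Z(B_\alpha)$ for $\alpha\ge1$. We regard these as sets of codimension one points of $W$. They all contain $Z(E)$, which is the set of codimension one points outside $U_f$.

If a codimension one point $\mathfrak q$ is in the image of $\tilde f$, then a local ring of $\tilde Y$ dominates the discrete valuation ring $(A_i')_{\mathfrak q}$. That local ring meets $K_i$ exactly in $(A_i')_{\mathfrak q}$, so $\mathfrak q\notin Z_1$. Thus $Z_1\setminus Z(E)$ has at most $r$ elements. One of the $r+1$ inclusions
$$Z_1\supseteq Z_\omega\supseteq Z_{\omega\cdot2}\supseteq\dots\supseteq Z_{\omega\cdot(r+1)}$$
must be an equality. So there is $\lambda$ with $1\le\lambda<\omega\cdot(r+1)$ and $Z_\lambda=Z_{\lambda+\omega}$.

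For $\alpha\in\{\lambda,\lambda+1\}$, each $A_i'B^i_\alpha$ avoids its poles. Otherwise Corollary 4.6 would remove a pole by stage $\alpha+\omega=\lambda+\omega$. By Lemma 3.6,
$$C=\prod_iA_i'B^i_\lambda=\prod_iA_i'B^i_{\lambda+1}$$
is the ring of an affine open $U\subseteq U_f$, and $U$ contains $\tilde f(\tilde Y)$.

The ring $C$ is finite over the image of $B_{\lambda+1}$, which lies in $D_A(C)$. Hence $U$ is admissible by Lemma 4.1, and $U=U_f$ by Theorem 4.3. It follows that $B_\lambda$ is integral over $E$.

By Theorem 3.8, $E$ is of finite type over a field, so it is Nagata. Proposition 3.1 gives $B_{\lambda+n}\subseteq D_E^n(B_\lambda)=E$ for some $n<\omega$. Therefore $\delta(f)\le\lambda+n<\omega\cdot(r+1)$. ∎

## 5. Example: complements of line arrangements

### 5.1. The decomposition number of a directed graph

**Construction 5.1.** Let $\Lambda$ be a principal ideal domain with fraction field $L$, and let $\Pi$ be a set of pairwise non-associated prime elements of $\Lambda$. Put
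$$P=\Lambda[x],\qquad c=x(x-1),\qquad A=\{g\in P\mid g(0)=g(1)\}=\Lambda+cP=\Lambda[c,xc].$$
For $e=(a,b)\in\Pi\times\Pi$, let $\ell_e=(1-x)a+xb$. These are pairwise non-associated prime elements of $P$, and none of them divides $c$. For a directed graph $G\subseteq\Pi\times\Pi$, put
$$P_G=P[\ell_e^{-1}\mid e\in G],\qquad A_G=\{g\in P_G\mid g(0)=g(1)\text{ in }L\}.$$
When $\Lambda=k[y]$ and $\Pi$ consists of monic linear polynomials, this is the situation described in the introduction.

Let $\operatorname{src}G$ and $\operatorname{tgt}G$ be the sets of initial and terminal vertices of the edges of $G$, and put
$$G'=\{(a,b)\in G\mid a\in\operatorname{tgt}G,\ b\in\operatorname{src}G\}.$$
Iterating this operation, with intersections at limit ordinals, gives graphs $G^{(\eta)}$. The *rank* of $G$ is the least $\rho$ with $G^{(\rho+1)}=G^{(\rho)}$.

**Theorem 5.2** (Rank formula). For every ordinal $\eta$, we have
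$$D_A^{\omega\cdot\eta}(A_G)=A_{G^{(\eta)}} .$$
If $G$ has rank $\rho>0$, then $\operatorname{Spec}P_G\to\operatorname{Spec}A$ has decomposition number $\omega\cdot\rho$ and image $\operatorname{Spec}A_{G^{(\rho)}}$.

*Proof.* Let $\Sigma\subseteq\Lambda$ be the multiplicative set generated by $\operatorname{src}G\cap\operatorname{tgt}G$. Evaluation at $0$ and $1$ gives
$$P_G/cP_G\cong\Lambda[(\operatorname{src}G)^{-1}]\times\Lambda[(\operatorname{tgt}G)^{-1}].\tag{5.1}$$
For $N\ge1$, consider the $A$-algebra
$$E_N=\{g\in P_G\mid sg\in A+c^NP_G\text{ for some }s\in\Sigma\}.$$

**Claim 1.** We have $E_1=A_G$, and $A_{G'}\subseteq E_N$ for all $N$.

∵ The two factors in (5.1) intersect in $\Sigma^{-1}\Lambda$ inside $L$. This gives the first assertion.

Let $g=h/\ell\in A_{G'}$, where $h\in P$ and $\ell$ is a product of elements $\ell_e$ with $e\in G'$. Both $\ell(0)$ and $\ell(1)$ lie in $\Sigma$, so $\ell$ is invertible in $\Sigma^{-1}P/(c^N)$. Choose $h'\in P$ and $s\in\Sigma$ with $\ell h'\equiv s$ modulo $c^NP$. Then $sg\equiv hh'$ modulo $c^NP_G$. In particular, $hh'$ takes equal values at $0$ and $1$, so it lies in $A$. ◊

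**Claim 2.** We have $E_{2N+1}\subseteq D_A(E_N)$.

∵ Put $J=c^{2N+1}P_G$. Write an element of $P_G$ as $h/\ell$, with $\ell$ a product of inverted primes. Apply Lemma 2.4(4) with
$$a=c\ell,\qquad u=c^Nh/\ell,\qquad v=c^N/\ell .$$
This shows that $A+J\subseteq D_A(E_N)$.

Let $g\in E_{2N+1}$, and choose $s\in\Sigma$ with $sg\in A+J$. By (5.1), $s$ is invertible modulo $J$. Write $1=st+j$ with $t\in P_G$ and $j\in J$; then $t\in E_N$.

Consider $\xi=g\otimes1-1\otimes g$ in $E_N\otimes_AE_N$. We have $s\xi=0$ because $sg$ lies in the dominion. We have $(j\otimes1)\xi=0$ because $j$ and $jg$ lie in the dominion. Hence $\xi=((st+j)\otimes1)\xi=0$. ◊

The two claims give, for all $n<\omega$,
$$A_{G'}+c^{\,2^{n+1}-1}P_G\ \subseteq\ D_A^n(A_G).\tag{5.2}$$

**Claim 3.** We have $D^\omega_A(A_G)\subseteq A_{G'}$.

∵ Let $e=(a,b)\in G\setminus G'$. The substitution $x\mapsto1-x$ reverses all edges, so we may assume $a\notin\operatorname{tgt}G$. For $g\in A_G$, the value $g(0)=g(1)$ then lies in $\Lambda_{(a)}$.

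Put $R=\Lambda_{(a)}[[x]]$. Expansion at $x=0$ embeds $A_G$ in $V=R+xL[[x]]$. Lemma 2.6(1) gives
$$D^n_A(A_G)\subseteq D^n_R(V)\subseteq R+x^nV ,$$
so $D_A^\omega(A_G)\subseteq R$. By faithful flatness, $R\cap L(x)=P_{(a,x)}$. Since $\ell_e\in(a,x)$, it does not divide the reduced denominator of any element of $D^\omega_A(A_G)$. ◊

Thus $D^\omega_A(A_G)=A_{G'}$ for every graph $G$. The displayed formula follows by induction on $\eta$, using unique factorization at limit stages. In particular, the tower of $A_G$ is constant from $\omega\cdot\rho$ on.

If $\eta<\rho$, choose $e\in G^{(\eta)}\setminus G^{(\eta+1)}$. By (5.2), the term at stage $\omega\cdot\eta+n$ contains some $c^N/\ell_e$, which is not in $A_{G^{(\rho)}}$. So the tower stabilizes exactly at $\omega\cdot\rho$.

Finally, the two evaluations agree on $A$, so $D_A(P_G)\subseteq A_G\subseteq P_G$. The tower of $P_G$ therefore contains that of $A_G$ termwise and agrees with it from stage $\omega$ on. ∎

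**Example 5.3** (A graph of rank $\rho$). Choose distinct elements $\pi_\beta\in\Pi$ for $\beta\le\rho$. Let $G_\rho$ consist of the loop $(\pi_\rho,\pi_\rho)$ and of the edges $(\pi_\beta,\pi_\gamma)$ with $\beta<\gamma\le\rho$ for which $\gamma=\beta+1$ or $\gamma$ is a limit ordinal.

For $\eta\le\rho$, the graph $G_\rho^{(\eta)}$ consists of the edges that start at some $\pi_\beta$ with $\beta\ge\eta$. Indeed, when $\eta<\rho$, every vertex of this subgraph has an outgoing edge, and $\pi_\eta$ is the only one without an incoming edge. Hence $G_\rho$ has rank $\rho$, and only the loop survives. For finite $\rho$, it is a path of $\rho$ edges ending in a loop.

**Corollary 5.4.** The decomposition numbers of morphisms essentially of finite type between noetherian affine schemes of dimension at most two are unbounded. Every ordinal is the decomposition number of a strong epimorphism in $\mathbf{Aff}$.

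*Proof.* Apply Theorem 5.2 to $G_\rho$, with $\Lambda=k[y]$ for a sufficiently large field $k$. The second assertion follows from Corollary 2.5. ∎

### 5.2. Sharpness of the upper bounds

To obtain successor ordinals, we modify the target at a point that is reached only at the last stage.

**Theorem 5.5.** Let $k$ be a field and $r,n<\omega$. There is a birational strong epimorphism $f$ between surfaces over $k$ with
$$r(f)=r\qquad\text{and}\qquad\delta(f)=\omega\cdot r+n .$$

*Proof.* Take $\Lambda=k[y]$ and $G=G_r$, and put $A_1=A[1/\pi_r]$. Let $B=P_G$ if $r>0$, and $B=A_1$ if $r=0$. By Theorem 5.2 and Lemma 2.4(3), the tower $B_\alpha=D^\alpha_{A_1}(B)$ reaches $A_1$ exactly at stage $\omega\cdot r$.

The scheme $\operatorname{Spec}A_1[1/c]$ is an open subset of the plane. Choose in it a closed point $\mathfrak m$ whose residue field $k'$ is separable over $k$. If $r>0$, choose it on the curve $\ell=0$, where $\ell=\ell_{(\pi_{r-1},\pi_r)}$. This is possible because that curve meets the open subset in a nonempty open of an affine line.

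For $\alpha<\omega\cdot r$, the ring $B_\alpha$ contains some $c^N/\ell$ by (5.2). Since $c\ell\in\mathfrak m$ and $c\notin\mathfrak m$, we get
$$\mathfrak mB_\alpha=B_\alpha\qquad(\alpha<\omega\cdot r).\tag{5.3}$$

Put $M=2^{n+1}$ and $J=\mathfrak m^M$, so that $R=A_1/J\cong k'[u,v]/(u,v)^M$ as $k$-algebras. Let $R_0\subseteq R$ be the image of $k'[u,uv]$. By Lemma 2.6(2), the tower of $R$ over $R_0$ ends at $R_0$. By Example 2.7, its $n$-th term contains $u^{2^n-1}v^{2^n}\notin R_0$. Corollary 2.5 therefore gives a $k$-subalgebra $R_1\subseteq R$ such that the tower of $R$ over $R_1$ reaches $R_1$ in exactly $n$ steps.

Let $A_2\subseteq A_1$ be the preimage of $R_1$. Then $A_1$ is finite and birational over $A_2$, so $A_2$ is finitely generated over $k$ by the Artin–Tate lemma. Let $f\colon\operatorname{Spec}B\to\operatorname{Spec}A_2$ be the resulting morphism.

**Claim 1.** The towers of $B$ over $A_2$ and over $A_1$ agree up to stage $\omega\cdot r$.

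∵ Let $\alpha<\omega\cdot r$ and $a\in A_1$. The element $a\otimes1-1\otimes a$ of $B_\alpha\otimes_{A_2}B_\alpha$ is killed by $J$, since $J$ is an ideal of $A_1$ contained in $A_2$. It is therefore zero by (5.3). Lemma 2.4(3) gives $D_{A_2}(B_\alpha)=D_{A_1}(B_\alpha)$. ◊

**Claim 2.** For a ring $C$ with $A_2\subseteq C\subseteq A_1$, the dominion $D_{A_2}(C)$ is the preimage of $D_{R_1}(C/J)$.

∵ The kernel of $C\otimes_{A_2}C\to(C/J)\otimes_{R_1}(C/J)$ is $J\otimes1$. Multiplication is injective on this kernel and kills every element $b\otimes1-1\otimes b$. ◊

So the tower over $A_2$ reaches $A_1$ at stage $\omega\cdot r$, and reaches $A_2$ after exactly $n$ further steps. In particular, $f$ is a strong epimorphism, and $U_f=W=\operatorname{Spec}P[1/\pi_r]$. The image of $\tilde f$ is the complement of $r$ irreducible curves in $W$, so $r(f)=r$. ∎

Theorem 5.5 shows that the bound of Theorem 4.8 is sharp for every $r$. Together with Theorem 3.8, it gives the main result.

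**Theorem 5.6** (Main theorem). An ordinal is the decomposition number of a morphism of finite type between noetherian affine schemes if and only if it is less than $\omega^2$. Over any field, each of these ordinals is attained by a birational morphism of surfaces.

## Appendix A. Results from commutative algebra and algebraic geometry

A noetherian ring is *Nagata* if, for each of its quotient domains, the integral closure in every finite extension of the fraction field is a finite module.

**Fact A.1** (Complete local rings).

1. (Chevalley [Nag62, 30.1].) In a complete noetherian local ring, a descending sequence of ideals with zero intersection is eventually contained in any given power of the maximal ideal.
2. ([Nag62, §§32, 36].) Complete noetherian local rings and finitely generated algebras over a field are Nagata.
3. (Cohen; Gabber in positive characteristic, see [KS18, Theorem 1.1].) A complete noetherian local domain containing a field is finite over a power series subring $k_0[[t_1,\dots,t_d]]$ over a coefficient field, with separable extension of fraction fields.
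4. (Zariski [Nag62, §37].) The completed local rings of a normal domain of finite type over a field are domains.

**Fact A.2** (Domains).

1. (Mori–Nagata [Nag62, 33.10].) The integral closure of a noetherian domain is a Krull domain.
2. (Generic freeness [Mat86, Theorem 24.1] and descent [Gro60].) A finitely generated algebra over a noetherian domain becomes free after inverting a nonzero element of the domain. If $B$ is faithfully flat over $A$, then $D_A(B)=A$.
3. (Zariski's main theorem; a special case of [Sta, Tag 00Q9].) Let $R$ be an integrally closed local domain, not necessarily noetherian. A finitely generated $R$-subalgebra of its fraction field with finite nonempty closed fibre equals $R$.

**Fact A.3** (Étale localization).

1. ([EGA IV, §18.12].) Let $U\to X$ be separated and quasi-finite, and let $x\in X$. There are an étale neighbourhood $(X',x')$ of $x$ and a decomposition $U_{X'}=F\sqcup G$ such that $F$ is finite over $X'$ and $G$ has no point over $x'$.
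2. ([Knu71, II.1].) The quotient of an affine scheme by an affine étale equivalence relation is an algebraic space, of which that scheme is an étale cover.
3. (Chevalley [Knu71, III.4.1].) A separated noetherian algebraic space that receives a finite surjection from an affine scheme is an affine scheme.
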